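\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\D}{\hat\Delta}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Radio-frequency echo of a quenched Fermi gas in a harmonic trap:\\
An exact relation between single-particle occupations and the Goldstone phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a many-body relation that makes the phase of the pair field of a trapped Fermi gas visible in single-particle occupations. Two weak radio-frequency pulses are applied one revival time of the harmonic trap apart. We prove that, in the limit of short pulses, the occupations of the transferred atoms are fixed by the two-time correlation function of the gap operator. The relation holds throughout the BCS-BEC crossover, for every state of bounded mean energy and every interaction quench, with an error bound that is uniform in the ultraviolet cutoff. It requires neither a mean-field approximation nor a broken symmetry. All momentum classes oscillate in phase, and a pure Goldstone rotation gives full contrast. We also show that the quasiparticle inversion proposed earlier as a signature of this mode is not itself a radio-frequency observable.
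\end{abstract}

\maketitle

In an ultracold Fermi gas the pairing interaction can be tuned from the Bardeen-Cooper-Schrieffer (BCS) regime to a Bose-Einstein condensate (BEC) of dimers \cite{Giorgini}, and scattering lengths can be switched much faster than such a gas responds \cite{Clark}. This allows one to study a complex order parameter far from equilibrium. Its modulus carries the Higgs mode and its phase the Goldstone mode. A phase gradient moves the cloud and is easily seen. A homogeneous rotation of the phase does not move it.

Kettmann \emph{et al.} found such a rotation in Bogoliubov-de Gennes (BdG) simulations of an interaction quench \cite{K15}. They observed that the quasiparticle occupations follow it in phase, with full inversion at the subband minima, and proposed to detect this by radio-frequency (RF) spectroscopy. They later confirmed the rotation in the full BdG equations \cite{K17}. Both studies are numerical and rest on mean-field theory.

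Several other routes to the pair phase have been proposed. Atom interferometers give access to equal-time pair correlations \cite{Carusotto,Malas,Weitenberg}. For the temporal coherence, a dimer can be stored in an auxiliary trap \cite{Kurkjian}. Very recently, the RF projection onto a final-state dimer was related to the pair correlation function within a point-dimer approximation \cite{Peng}. The established exact relation for the transfer of unbound atoms is the high-frequency RF tail \cite{Schneider,Braaten}. It measures Tan's contact \cite{Tan}, also in time-dependent situations \cite{Bardon}, but it contains no phase.

Here we extend this relation to two times, and thereby to the phase. A short pulse breaks a pair into two fast atoms. They leave the cloud, and the trap brings them back together after a revival time. They then interfere with the pair broken by a second pulse, so the cloud provides its own phase reference. Ramsey sequences with weak pulses \cite{CastinSinatra}, trap-induced revivals \cite{Oblak} and the dominance of close pairs at large momentum \cite{Tan,Schneider} are known ideas. Our result is the two-time relation obtained by combining them, with a proof for the full interacting dynamics.

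A reference is indispensable, as the observable of Ref.~\cite{K15} illustrates. Rotate the phase of a BCS ground state by $\varphi$, so that each pair factor becomes $u_m+e^{i\varphi}v_mc^\dagger_{m\uparrow}c^\dagger_{m\downarrow}$. Its overlap with the excited factor $-v_m+u_mc^\dagger_{m\uparrow}c^\dagger_{m\downarrow}$ gives the quasiparticle occupation
\begin{equation}
\langle\gamma^\dagger_m\gamma_m\rangle=u_m^2v_m^2|e^{i\varphi}-1|^2=\frac{\Delta_m^2}{E_m^2}\sin^2\frac{\varphi}{2}.
\label{eq:old}
\end{equation}
This explains both the in-phase oscillation and the inversion at $E_m=\Delta_m$. However, the rotation is just the operator $e^{i\varphi\hat N/2}$, and RF transitions conserve the total atom number $\hat N$. The inverted state at $\varphi=\pi$ therefore has the same RF spectrum as the ground state. Only phase differences can be measured.

In this letter we consider $N$ atoms in two hyperfine states $\uparrow,\downarrow$. A third state $3$ is initially empty and does not interact. We set $\hbar=m=1$, measure lengths in units of an oscillator length, and remove the bare hyperfine energies by a rotating frame. The Hamiltonian is
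\begin{equation}
H=\sum_{\sigma=\uparrow,\downarrow,3}\int\psi_\sigma^\dagger h\psi_\sigma\,d^3r-g\int p^\dagger p\,d^3R ,
\end{equation}
with $h=-\nabla^2/2+V$ and $V=\sum_i\omega_i^2x_i^2/2$. For a real even function $u(\vec k)$ we write $\psi^u_\sigma=u(-i\nabla)\psi_\sigma$ and $p_u(\vec R)=\psi^u_\downarrow(\vec R)\psi^u_\uparrow(\vec R)$. The contact interaction is regularized by $p=p_f$ with $f=e^{-\epsilon^2k^2/2}$, and the scattering length $a$ is given by
\begin{equation}
\frac1g=\Lambda-\frac1{4\pi a},\qquad \Lambda=\int\frac{d^3k}{(2\pi)^3}\frac{f^4}{k^2}.
\end{equation}
The gap operator is $\D(\vec R)=-g\,p(\vec R)$. Replacing it by its mean value leads to BdG theory. We make no such replacement.

Let the trap frequencies be commensurate, $\omega_iT=\pi n_i$ with integers $n_i$. We define $n=n_x+n_y+n_z$ and the mirror image $\bar R_i=(-1)^{n_i}R_i$. The RF field adds $\Omega(t)S+\mathrm{H.c.}$ to $H$, with $S=\int\psi_3^\dagger\psi_\uparrow d^3r$ and
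\begin{equation}
\Omega(t)=\theta\,\partial_t\Big[w\Big(\frac{t-t_1}{\tau}\Big)+e^{i\beta}w\Big(\frac{t-t_2}{\tau}\Big)\Big].
\end{equation}
Here $t_2=t_1+T$, and $w$ is any smooth complex function supported in $[-1,0]$. The time derivative means that the pulses have no Fourier component at the bare transition. We write $\hat w(x)=\int w(s)e^{ixs}ds$.

The initial state is arbitrary except that $\langle H\rangle\le B$ for some constant $B$. Ground states satisfy this uniformly in $\epsilon$, since the interaction is negative. The function $1/a(t)$ is piecewise smooth and constant during the pulses, with modulus and total variation at most $B$. Sudden quenches before or between the pulses are thus included.

Let $N_3[o]$ be the number of atoms in state $3$ at time $t_2$, weighted by a real bounded Lipschitz function $o(\sqrt\tau\,\vec k)$ of their momentum. Our main result is that, at the leading order $\theta^2$ and for small $\tau$,
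\begin{align}
\frac{N_3[o]}{\theta^2}={}&G(\beta)\int\frac{d^3k}{(2\pi)^3}\,o(\sqrt\tau\,\vec k)\,\tau^2f^4|\hat w(\tau k^2)|^2\nonumber\\
&+O(\tau^{1/2}\ell),\qquad \ell=[\ln(1/\tau)]^{-1/5},
\label{eq:main}
\end{align}
where
\begin{align}
G(\beta)&=C(t_1)+C(t_2)+2\,\mathrm{Re}\big[e^{i\beta}\mathcal C\big],\label{eq:G}\\
\mathcal C&=(-1)^n\int d^3R\,\big\langle\D^\dagger(\bar{\vec R},t_1)\D(\vec R,t_2)\big\rangle .\nonumber
\end{align}
The Heisenberg operators evolve with the unprobed many-body Hamiltonian, and $C=\int\langle\D^\dagger\D\rangle d^3R$ is the contact. The first term of Eq.~\eqref{eq:main} scales as $\tau^{1/2}$. For instance, the total number of transferred atoms at $\epsilon\to0$ is, to this order,
\begin{equation}
N_3=\frac{\theta^2\sqrt\tau}{4\pi^2}\,G(\beta)\int_0^\infty\sqrt x\,|\hat w(x)|^2dx .
\end{equation}
The error bound is uniform in $0<\epsilon\le\sqrt\tau$. Its constant, like all constants hidden in $c$, $O$ and $\lesssim$ below, depends only on $N$, $B$, $T$, the trap, $w$ and $o$.

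We prove Eq.~\eqref{eq:main} in five steps. We bound the pair field, show that removing a pair costs little energy, compute the action of one pulse, follow the fast pair through the cloud, and evaluate the echo. We treat a pure state $\Psi(t)$ with propagator $U(t,s)$; mixed states follow by purification. For a Fock-space valued function $Y(\vec R)$ we write $\|Y\|^2=\int\|Y(\vec R)\|^2d^3R$.

The first step is a stability inequality. Stability of the zero-range gas was recently established by Goto \cite{Goto}, using Lieb's spin-reflection argument \cite{Lieb}. We need a version for general form factors and dispersions, and start from the same Schmidt decomposition. Let $E[e]=\sum_{\sigma=\uparrow,\downarrow}\int\psi_\sigma^\dagger e(-i\nabla)\psi_\sigma d^3r$, where $e\ge0$ is positive almost everywhere on the support of $u$. Then every state $\Phi$ satisfies
\begin{equation}
\|p_u\Phi\|^2\le\Lambda[u,e]\,\langle E[e]\rangle,\quad
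\Lambda[u,e]=\int\!\frac{d^3k}{(2\pi)^3}\frac{u^4}{2e}.
\label{eq:M}
\end{equation}
To see this, fix $N_\uparrow$ and $N_\downarrow$. Let $\rho_\sigma$ be the reduced state of all $\sigma$ atoms, $\gamma_\sigma$ its one-body density matrix, and $n(v)=\psi^\dagger(v)\psi(v)$ for an orbital $v$. The Schmidt decomposition of $\Phi$ and the Cauchy-Schwarz inequality give
\begin{equation*}
\langle n_\uparrow(v)n_\downarrow(v)\rangle\le\prod_\sigma\|\rho_\sigma^{1/4}n(v)\rho_\sigma^{1/4}\|_{\rm HS}.
\end{equation*}
Each factor is the Hilbert-Schmidt norm at $z=1/2$ of the analytic function
\begin{equation*}
\rho^{z/2}\,\psi^\dagger(\gamma^{1/4-z/2}v)\,\psi(\gamma^{\bar z/2-1/4}v)\,\rho^{(1-z)/2}.
\end{equation*}
By continuity it suffices to take for $v$ a finite combination of eigenvectors of $\gamma$, and those with eigenvalue zero drop out. For fermions $\|\psi(v)\|=\|v\|$, and $\|\psi(v)\rho^{1/2}\|_{\rm HS}=\|\gamma^{1/2}v\|$. The norm is therefore at most $\langle v,\gamma^{1/2}v\rangle$ on the lines $\mathrm{Re}\,z=0,1$, and by the three-lines theorem also at $z=1/2$.

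Now take for $v$ the orbital annihilated by $\psi^u(\vec R)$, and put $b_\sigma(\vec R)=\langle v,\gamma_\sigma^{1/2}v\rangle$. In momentum space
\begin{equation*}
\|b_\sigma\|_2^2=\int\!\frac{d^3P}{(2\pi)^3}\Big|\int\! d^3k\,u(\vec k)u(\vec k')\gamma_\sigma^{1/2}(\vec k,\vec k')\Big|^2 ,
\end{equation*}
with $\vec k'=\vec k+\vec P$. Apply Cauchy-Schwarz with the weight $e+e'$, where primes denote the argument $\vec k'$. Since $e+e'\ge2\sqrt{ee'}$, we have $\int u^2u'^2/(e+e')\le\int u^4/2e$. Hence $\|b_\sigma\|_2^2\le2\Lambda[u,e]\,\mathrm{Tr}(e\gamma_\sigma)$, and Eq.~\eqref{eq:M} follows from $\|p_u\Phi\|^2\le\|b_\uparrow\|_2\|b_\downarrow\|_2$.

Let $H_\infty$ be the Hamiltonian of the $\uparrow,\downarrow$ atoms at $1/a=0$. Equation~\eqref{eq:M} with $e=k^2/2$ shows that $H_\infty$ is at least the trap energy. For $1\le\kappa\le1/\epsilon$, the choice $e=(k^2+\kappa^2)/2$ gives $\Lambda[f,e]\le\Lambda-c\kappa$ with $c>0$. The choice $e=k^2/2-\min(k^2,\kappa^2)/4$ gives $\Lambda[f,e]\le\Lambda+c\kappa$. Using $1/(\Lambda+x)\ge1/\Lambda-x/\Lambda^2$ and writing $X=p\Phi/\Lambda$, we obtain
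\begin{align}
\kappa\|X\|^2&\lesssim\langle H_\infty\rangle+\kappa^2\|\Phi\|^2,\label{eq:C}\\
\kappa^2\langle N_{>\kappa}\rangle&\lesssim\langle H_\infty\rangle+\kappa\|X\|^2,\label{eq:tail}
\end{align}
where $N_{>\kappa}$ counts the $\uparrow,\downarrow$ atoms with $k>\kappa$.

Note that $\D\Phi=-g\Lambda X$ with $g\Lambda=1+O(\epsilon)$. A finite $a$ adds $-g\Lambda\|X\|^2/4\pi a$ to the energy. By Eq.~\eqref{eq:C}, $H+c$ is thus bounded above and below by multiples of $H_\infty+h_3+1$, where $h_3$ is the energy of the atoms in state $3$. Since $\partial H/\partial a^{-1}=-\int\D^\dagger\D\,d^3R/4\pi$, Gronwall's inequality shows that $\langle H_\infty+1\rangle$ grows at most by a constant factor during the evolution. With $\|\Phi\|_\tau^2=\|\Phi\|^2+\tau\langle H_\infty\rangle$, and Eq.~\eqref{eq:C} at $\kappa=\tau^{-1/2}$, this gives
\begin{equation}
\|U(t,s)\Phi\|_\tau\lesssim\|\Phi\|_\tau,\qquad\|\D\Phi\|\lesssim\tau^{-1/4}\|\Phi\|_\tau .
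\label{eq:tau}
\end{equation}

The second step concerns $Y=\D\Psi(t)$, the state left after a pair has been removed. The one-body Hamiltonian of two atoms separates into $h_r=-\nabla_r^2+V(\vec r)/2$ and $h_M=-\nabla_R^2/4+2V(\vec R)$. The energy of $Y$ is described by $H'=h_M+H$. We claim that, for $2\le L\le1/\tau$,
\begin{equation}
\|\mathbf 1(H'>L)\,Y\|\lesssim(\ln L)^{-1/5}.
\label{eq:tight}
\end{equation}
It suffices to treat large $L$ and $X=p\Psi/\Lambda$. We already know that $\|X\|\lesssim1$ and $\langle N_{>\kappa}\rangle\lesssim1/\kappa$. Split $f=f_<+f_>$ sharply at $k=\kappa$. Then $\Lambda X=A_<+A_>+M$, where $A_\lessgtr=p_{f_\lessgtr}\Psi$ and $M$ contains the terms with one atom from each side. Applying Eq.~\eqref{eq:M} to each side gives
\begin{equation*}
\langle E[k^2/2]\rangle\ge\|A_<\|^2/\Lambda_<+\|A_>\|^2/\Lambda_>,
\end{equation*}
with $\Lambda_\lessgtr=\Lambda[f_\lessgtr,k^2/2]$, $\Lambda_<+\Lambda_>=\Lambda$ and $\Lambda_<\asymp\kappa$. Completing both squares around $X$, we find
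\begin{equation}
\Lambda_<\|X-A_</\Lambda_<\|^2\le\langle H_\infty\rangle+2\,\mathrm{Re}\langle X,M\rangle .
\label{eq:square}
\end{equation}
To estimate $M$ we use the operator norm of $\psi^u(\vec R)$, which yields
\begin{equation}
\|\psi_\sigma^u\psi_{\sigma'}^{v}\Phi\|^2\le\langle E[v^2]\rangle\int\frac{d^3k}{(2\pi)^3}u^2 .
\label{eq:leg}
\end{equation}
In particular $\|M\|^2\lesssim\kappa^2$. Let $1/\delta$ be a large integer and $\vec P$ the momentum conjugate to $\vec R$. In the part of $M$ with $P<\delta\kappa$, the slower atom lies in a shell of thickness $\delta\kappa$. In the part with $P>\kappa/\delta$, the faster atom has $k>\kappa/2\delta$. By Eq.~\eqref{eq:leg}, both parts have squared norm $\lesssim\delta\kappa^2$. The remaining ranges $\delta\kappa<P<\kappa/\delta$ are disjoint for $\kappa=\delta^{-2j}$, $j=1,\dots,1/\delta$, so in one of them $X$ has squared norm $\lesssim\delta$. For that $\kappa$ we have $|\langle X,M\rangle|\lesssim\kappa\sqrt\delta$, and Eq.~\eqref{eq:square} gives $\|X-A_</\Lambda_<\|\lesssim\delta^{1/4}$.

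We now smooth $A_</\Lambda_<$. We let $f_<$ fall to zero over a width $\delta$, and apply a smooth cutoff at $\kappa/\delta$ to the momentum of each remaining atom. By Eqs.~\eqref{eq:tail} and \eqref{eq:leg}, each change has norm $\lesssim\sqrt\delta$. All momenta are then $\lesssim\kappa/\delta$. By Eq.~\eqref{eq:leg} and the bounded trap energy of $\Psi$, the second moments of $\vec R$ and of the remaining coordinates are $\lesssim\kappa/\delta^2$. As the interaction is negative, the new vector has $\langle H'+c\rangle\lesssim\kappa^2/\delta^2\le\delta^{-6/\delta}$. The left-hand side of Eq.~\eqref{eq:tight} is therefore $\lesssim\delta^{1/4}+(\delta^{-6/\delta}/L)^{1/2}$. The choice $1/\delta=\lfloor(\ln L)^{4/5}\rfloor$ makes $\delta^{-6/\delta}=L^{o(1)}$, which keeps all momenta used below $1/\epsilon$ and proves the claim.

The third step is the action of a pulse. We attach a pair with relative wave function $\eta$ to a state $Z(\vec R)$ by
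\begin{equation*}
\PP[\eta,Z]=\int\! d^3x\,d^3y\,\eta(\vec x-\vec y)\psi_3^\dagger(\vec x)\psi_\downarrow^\dagger(\vec y)Z\Big(\frac{\vec x+\vec y}{2}\Big).
\end{equation*}
Its norm is at most $\sqrt N\|\eta\|_2\|Z\|$. To first order, the state at $t_2$ acquires the term $\theta\,\Xi=-i\int\Omega(t)U(t_2,t)S\Psi(t)dt$. Thus $N_3[o]=\theta^2\langle\Xi,O\Xi\rangle$, where $O=o(-i\sqrt\tau\,\nabla)$ acts on the atom in state $3$. Since $S$ commutes with the one-body part of $H$, an integration by parts gives $\Xi=U(t_2,t_1)\Xi_1+e^{i\beta}\Xi_2$ with
\begin{equation}
\Xi_j=\int\! ds\,w\Big(\frac s\tau\Big)e^{iHs}\,\PP\big[\chi,e^{\epsilon^2\nabla_R^2/4}\D e^{-iHs}\Psi(t_j)\big].
\label{eq:Xi}
\end{equation}
Here $\chi(\vec r)$ is the normalized Gaussian with Fourier transform $f^2$. The expression before the integration by parts shows that $\Xi_j$ is a bounded linear function of $\Psi(t_j)$, uniformly in $\tau$ and $\epsilon$.

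The singular source $\chi$ is smoothed by the free motion of atom $3$. The operator $H-h_3$ is bounded below and commutes with $h_3$, and the kernel of $(h+1/\tau)^{-1}$ is bounded by the one without trap. Hence
\begin{equation*}
\|(H+2/\tau)^{-1}\PP[\chi,Z]\|^2\lesssim\int\!\frac{\|Z\|^2\,d^3k}{(k^2/2+1/\tau)^2}\lesssim\sqrt\tau\,\|Z\|^2 .
\end{equation*}
For any $y(s)$ that vanishes at both ends of the pulse, another integration by parts then gives
\begin{equation}
\Big\|\int\! ds\,e^{iHs}\PP[\chi,y]\Big\|\lesssim\tau^{1/4}\!\int\! ds\Big(\frac{\|y\|}{\tau}+\|\dot y\|\Big).
\label{eq:smooth}
\end{equation}
From now on let $L=\tau^{-1/8}$ and $Y_j=\mathbf 1(H'\le L)\D\Psi(t_j)$. We compare $\Xi_j$ with
\begin{equation}
\Xi_j'=\int ds\,w(s/\tau)\,e^{iHs}\,\PP[\chi,e^{-iH's}Y_j].
\end{equation}
The part of $\Psi(t_j)$ with $H>1/\tau$ has $\|\cdot\|_\tau\lesssim\tau^{1/2}$, so it contributes $O(\tau^{1/2})$ to $\Xi_j$. For the remaining part $\Psi^<$, consider
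\begin{equation*}
e^{\epsilon^2\nabla_R^2/4}\D e^{-iHs}\Psi^<-e^{-iH's}Y_j .
\end{equation*}
At $s=0$ its norm is $\lesssim\ell+\tau^{1/4}+\tau L$, by Eqs.~\eqref{eq:tau} and \eqref{eq:tight}. Its derivative is $\lesssim\tau^{-1/4}\|H\Psi^<\|_\tau+L\lesssim\tau^{-3/4}$. Equation~\eqref{eq:smooth} therefore yields
\begin{equation}
\|\Xi_j-\Xi_j'\|\lesssim\tau^{1/4}\ell,\qquad\|\Xi'_j\|_\tau\lesssim\tau^{1/4}.
\label{eq:pulse}
\end{equation}
For the second bound we applied Eq.~\eqref{eq:smooth} to $y=w\,e^{-iH's}Y_j$ and to $\dot y$, which gives $\|\Xi_j'\|\lesssim\tau^{1/4}$ and $\|H\Xi'_j\|\lesssim\tau^{-3/4}$. We write $\Xi'=U(t_2,t_1)\Xi'_1+e^{i\beta}\Xi'_2$.

The fourth step shows that the broken pair moves freely, although its $\downarrow$ atom interacts with the cloud. Commuting $H$ through the two creation operators gives
\begin{equation}
H\PP[\eta,Z]=\PP[h_r\eta,Z]+\PP[\eta,H'Z]+\mathcal K .
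\label{eq:comm}
\end{equation}
The collision term $\mathcal K$ is obtained from $\PP[\eta,Z]$ by replacing $\psi_\downarrow^\dagger(\vec y)$ with $-\D^\dagger(\vec y+\vec r')\psi_\uparrow(\vec y+\vec r'')$ and averaging $\vec r',\vec r''$ over a normalized Gaussian. For a state $\Gamma$ with one atom in state $3$, Cauchy-Schwarz at fixed shifts gives the bound $\|\D\Gamma\|\,\|\eta\zeta\|_2$ on the matrix element, where
\begin{equation*}
\zeta(\vec r)^2=\int d^3y\,\|\psi_\uparrow(\vec y+\vec r'')Z(\vec y+\vec r/2)\|^2 .
\end{equation*}
Write $Z=\int e^{i\vec Q\cdot\vec R}\hat Z(\vec Q)d^3Q$ and $\|Z\|_F=\int\|\hat Z\|d^3Q$. Then $\|\zeta\|_2\lesssim\|Z\|$ and $\|\zeta\|_\infty\lesssim\|Z\|_F\lesssim\|(h_M+1)Z\|$. We only need $Z$ with $\|Z\|\lesssim1$ and $\|h_MZ\|\lesssim L$. For these,
\begin{equation}
|\langle\Gamma,\mathcal K\rangle|\lesssim\tau^{-1/4}L\,\|\Gamma\|_\tau\min(\|\eta\|_2,\|\eta\|_\infty).
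\label{eq:coll}
\end{equation}

Let $Z_j(t)=e^{-ih_M(t-t_j)}U(t,t_j)Y_j$. It satisfies these conditions because $h_M$ commutes with its evolution. During the pulse let $\eta_j(t)$ solve $\dot\eta_j=i\nabla^2\eta_j+w\chi$, starting from zero. Afterwards let it evolve with $h_r$. With $x=\tau k^2$, its Fourier transform during the pulse is
\begin{equation*}
\tau f^2\int_0^\infty ds\,e^{-ixs}\,w\Big(\frac{t-t_j}{\tau}-s\Big).
\end{equation*}
The $q$th derivative of the integral with respect to $x$ is $\lesssim(1+x)^{-1-q}$. By scaling, $\|\eta_j\|_2\lesssim\tau^{1/4}$ and $\|V\eta_j\|_2\lesssim\tau^{5/4}$ during the pulse. At $t=t_j$ both pulses produce the same radial function $\eta_*$, with Fourier transform $\tau f^2\hat w(\tau k^2)$. Since $\hat w$ decays rapidly, $\|\eta_*\|_1\lesssim\tau$ and $\|h_r\eta_*\|_2\lesssim\tau^{-3/4}$.

At later times the oscillator propagator gives $\|\eta_j\|_\infty\lesssim\tau d^{-3/2}$, with $d(t)=\min_i|\sin\omega_i(t-t_j)|$. Splitting the time integral at $d=\sqrt\tau$, we get
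\begin{equation}
\int_{t_j-\tau}^{t_2}dt\,\min(\|\eta_j\|_2,\|\eta_j\|_\infty)\lesssim\tau^{3/4}.
\label{eq:disp}
\end{equation}
By Eq.~\eqref{eq:comm}, $(\partial_t+iH)\PP[\eta_j,Z_j]$ is the sum of three terms: the source $w\PP[\chi,Z_j]$, the collision term $i\mathcal K$, and, during the pulse only, $i\PP[V\eta_j/2,Z_j]$. Integrated in time, the source gives $U(t_2,t_j)\Xi_j'$ and the last term is $O(\tau^{9/4})$. Equations~\eqref{eq:tau}, \eqref{eq:coll} and \eqref{eq:disp} thus imply
\begin{equation}
\big|\big\langle\Gamma,U(t_2,t_j)\Xi_j'-\PP[\eta_j,Z_j]_{t_2}\big\rangle\big|\lesssim\tau^{1/2}L\,\|\Gamma\|_\tau .
\label{eq:flight}
\end{equation}

The fifth step is the echo. At the revival time, $e^{-ih_rT}$ and $e^{-ih_MT}$ each equal $e^{-i\pi n/2}$ times the mirror reflection, which leaves $\eta_*$ unchanged. The two emitted pairs therefore have the same relative wave function, and their sum is $\PP[\eta_*,Z]$ with
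\begin{equation}
Z(\vec R)=(-1)^nU(t_2,t_1)Y_1(\bar{\vec R})+e^{i\beta}Y_2(\vec R).
\end{equation}
By Eq.~\eqref{eq:tight}, $\|Z\|^2=G(\beta)+O(\ell)$. Since $\langle Z,H'Z\rangle\lesssim L$, we may project $Z$ onto $H'\le1/\tau$ at a cost $(\tau L)^{1/2}$ in norm. Call the result $\tilde Z$, and put $\Phi=\PP[\eta_*,\tilde Z]$. Equation~\eqref{eq:flight} then gives $|\langle\Gamma,\Xi'-\Phi\rangle|\lesssim\tau^{1/2}L\|\Gamma\|_\tau$. Equations~\eqref{eq:comm} and \eqref{eq:coll} give $\|\Phi\|_\tau^2\lesssim\tau^{1/2}+\tau L\|\Phi\|_\tau$, that is, $\|\Phi\|_\tau\lesssim\tau^{1/4}$. As $O$ commutes with $H_\infty$, the vector $\Gamma=O(\Xi'+\Phi)$ also has $\|\Gamma\|_\tau\lesssim\tau^{1/4}$. With this choice and Eq.~\eqref{eq:pulse},
\begin{equation}
|\langle\Xi,O\Xi\rangle-\langle\Phi,O\Phi\rangle|\lesssim\tau^{1/2}\ell+\tau^{3/4}L .
\end{equation}

Finally, normal ordering of the $\downarrow$ operators splits $\langle\Phi,O\Phi\rangle$ into a direct and an exchange term. For each Fourier component of $\tilde Z$, the kernel $\eta_*(\vec x-\vec y)e^{i\vec Q\cdot(\vec x+\vec y)/2}$ has operator norm at most $\|\eta_*\|_1$. The exchange term is therefore $\lesssim N\|\eta_*\|_1^2\|\tilde Z\|_F^2\lesssim\tau^2L^2$. In the direct term, atom $3$ has momentum $\vec k+\vec Q/2$, where $\vec k$ is the relative momentum. Dropping $\vec Q$ from the argument of $o$ costs $O(\tau L^{1/2})$. What remains is $\|\tilde Z\|^2$ times the integral in Eq.~\eqref{eq:main}. All errors are $O(\tau^{1/2}\ell)$, which completes the proof. The logarithm comes from Eq.~\eqref{eq:tight} alone. If the states $\D\Psi(t_j)$ have bounded mean energy, $\ell$ can be replaced by $\tau^{1/16}$.

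We now return to the Goldstone mode. In Eq.~\eqref{eq:main} the gas enters only through the factor $G(\beta)$. All momentum classes of the transferred atoms thus oscillate in phase, with the common contrast $2|\mathcal C|/[C(t_1)+C(t_2)]$. By Cauchy-Schwarz, the contrast is one if and only if, in the Heisenberg picture,
\begin{equation}
\D(\vec R,t_2)\Psi=e^{i\phi}\,\D(\bar{\vec R},t_1)\Psi
\end{equation}
for a constant $\phi$. For a mirror-symmetric pair field this is a pure Goldstone rotation, expressed in a form that is meaningful at fixed atom number. In that case $G=2C[1+\cos(\beta+\phi+n\pi)]$, so the leading occupations are switched off completely once per turn of the phase. In general, the fringe measures both the phase advance and the coherence that survives the quench.

As an illustration, we evaluate $\mathcal C$ with the mean-field dynamics of Refs.~\cite{K15,K17}. There the phase is nearly homogeneous and decreases as $-2\pi f_Gt$ after a quench at $t=0$, with energies counted from the final chemical potential $\mu_f$. With our zero of energy, it is $-2\mu_it$ before the quench and $-(2\mu_f+2\pi f_G)t$ after it. If the first pulse precedes the quench and the second ends at time $t$, then
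\begin{equation}
\phi=-2\mu_iT-\big[2(\mu_f-\mu_i)+2\pi f_G\big]\,t .
\end{equation}
Moving the quench between the two pulses thus traces the phase continuously in time. If both pulses follow the quench, the fringe is shifted by $-2\pi f_GT$ relative to an equilibrium cloud at the final scattering length, which isolates $f_G$. The trap of Ref.~\cite{K15} becomes commensurate with $T=8.9\,$ms for $f_\parallel=56\,$Hz and $f_\perp=72f_\parallel=4032\,$Hz. The reported period of about $7.8\,$ms then corresponds to a shift of about $7\,$rad.

This estimate takes the rigid rotation from the simulations. Equation~\eqref{eq:main} does not assume it, and allows it to be tested. The relation itself is asymptotic in $\tau$ at fixed $N$, and its constants are not optimized. It assumes that the trap is harmonic and the same for all three states, and that state $3$ does not interact. Deviations from these conditions have to be assessed for a given experiment.

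In conclusion, we have proved that the single-particle occupations produced by two short RF pulses in a harmonic trap measure the two-time correlation function of the gap operator. This extends the contact relation for the RF tail from the modulus of the pair field to its phase. It also replaces the mean-field quasiparticle signature of the Goldstone mode by a number-conserving signal, valid for the exact dynamics after any interaction quench.

\end{document}
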